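# Nowhere Differentiable Pettis Integrals without Dvoretzky's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Girardi used Dvoretzky's Theorem to construct, in any infinite-dimensional Banach space, a Pettis integrable function whose integral over every interval is large. We give a short proof of their theorem from first principles, in which maximizing a determinant takes the place of Dvoretzky's Theorem. A variation of the proof reaches every rate that is $o(s^{1/2})$. This answers a question of theirs and is best possible.

---

Let $\mathfrak X$ be a Banach space and let $\mu$ be Lebesgue measure on $[0,1]$. The indefinite integral of a Bochner integrable $\mathfrak X$-valued function is norm differentiable almost everywhere [DU, Theorem II.2.9]. This note concerns the larger class $\mathcal P_1(\mathfrak X)$ of strongly measurable Pettis integrable functions. A strongly measurable $f:[0,1]\to\mathfrak X$ belongs to this class if $x^*f$ is integrable for all $x^*\in\mathfrak X^*$ and each measurable set $E$ has a vector $\mathcal P\text{-}\!\int_E f\,d\mu\in\mathfrak X$ such that
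$$
x^*\Big(\mathcal P\text{-}\!\int_E f\,d\mu\Big)=\int_E x^*f\,d\mu\qquad(x^*\in\mathfrak X^*).
$$

Pettis [P] asked whether the indefinite integral of such a function must at least be weakly differentiable almost everywhere. Counterexamples were found by Phillips [Ph] in $\ell_2$, by Munroe [M] in $C[0,1]$, and by Kadets [K] in every infinite-dimensional space. Dilworth and Girardi [DG] showed that weak differentiability can fail at every point, and their result (Theorem 1 below) is quantitative. Their proof rests on Dvoretzky's Theorem [D] on almost Euclidean subspaces. So does the later work of Bongiorno, Darji and Di Piazza [BDD], who produce infinite-dimensional linear spaces of such examples.

We prove Theorem 1 using only the Hahn–Banach Theorem, compactness in finite dimensions, and basic Lebesgue integration. From [DG] we keep the idea of attaching a vector to each dyadic interval, and the use of Mazur's method to separate the scales. The main point is that an interval can be detected by a *single coordinate*. An upper $\ell_2$-estimate and a lower $\ell_\infty$-estimate therefore suffice, and these take only a few lines to prove. We also do without the disjoint fat Cantor sets of [DG], by using short intervals that are allowed to overlap. Theorem 2 and Corollary 3, which are not needed for Theorem 1, then determine exactly which rates are possible in all spaces.

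Following [DG], let $\Psi$ consist of the increasing functions $\psi:[0,\infty)\to[0,\infty)$ for which some increasing sequence of integers $\{p_n\}_{n=0}^\infty$ gives
$$
\sum_{n=1}^\infty\psi(2^{-p_{n-1}})\sqrt{2^{p_n}}<\infty .\tag{$\dagger$}
$$
For a scalar vector $a=(a_k)$, write $|a|_2$ for its Euclidean norm and $|a|_\infty=\max_k|a_k|$.

**Theorem 1** (Dilworth and Girardi). *Suppose that $\mathfrak X$ is an infinite-dimensional Banach space and $\psi\in\Psi$. Then some $f\in\mathcal P_1(\mathfrak X)$ satisfies*
$$
\Big\|\,\mathcal P\text{-}\!\int_I f\,d\mu\,\Big\|\ \ge\ \psi(\mu(I))\quad\text{for all intervals }I\subset[0,1].\tag{$\ddagger$}
$$

*Remark.* For $\psi(s)=s^{3/4}$, every difference quotient of the indefinite integral with increment $h$ has norm at least $|h|^{-1/4}$. Weakly convergent sequences are bounded, so there is no point of weak differentiability.

*Proof.* We first show that, for each $N$, every infinite-dimensional subspace $Y$ of $\mathfrak X$ contains vectors $x_1,\dots,x_N$ such that
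$$
\tfrac12|a|_\infty\ \le\ \Big\|\sum_{k=1}^N a_kx_k\Big\|\ \le\ |a|_2\qquad(a\in\ell_2^N).\tag{1}
$$
Put $\epsilon=1/(32N)$ and take $d>N$ so large that $(1+\epsilon)^{d-N}\epsilon^N>1$. Fix a $d$-dimensional subspace of $Y$, with a basis in which to compute determinants. Among the operators of norm at most one from $\ell_2^d$ into this subspace, let $T$ maximize $|\det T|$. The maximum exists by compactness and is positive.

If $P$ is an orthogonal projection on $\ell_2^d$ whose kernel has dimension $r\le N$, then $\det(P+\epsilon\,\mathrm{Id})=(1+\epsilon)^{d-r}\epsilon^r>1$. The maximality of $T$ forces
$$
1<\|T(P+\epsilon\,\mathrm{Id})\|\le\|TP\|+\epsilon .
$$
Taking for $P$ the projection onto $\{u_1,\dots,u_{k-1}\}^\perp$, we can thus choose successively orthonormal vectors $u_1,\dots,u_N$ with $\|Tu_k\|>1-\epsilon$. The vectors $x_k=Tu_k$ satisfy the upper estimate in (1), whose dual form is
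$$
\sum_{k=1}^N|x^*(x_k)|^2\le\|x^*\|^2\qquad(x^*\in\mathfrak X^*).\tag{2}
$$
For the lower estimate, pick $j$ with $|a_j|=|a|_\infty$ and a norm-one $x^*$ with $x^*(x_j)=\|x_j\|>1-\epsilon$. By (2), $\sum_{k\ne j}|x^*(x_k)|^2\le2\epsilon$, so $\sum_{k\ne j}|x^*(x_k)|\le\sqrt{2\epsilon N}=\frac14$. Hence $|x^*(\sum_k a_kx_k)|\ge(1-\epsilon-\frac14)|a|_\infty$, which proves (1).

Next we apply (1) repeatedly, with $N=N_n=2^n$, starting from $Y_1=\mathfrak X$. Given a closed subspace $Y_n$ of finite codimension, choose $x^n_1,\dots,x^n_{N_n}\in Y_n$ satisfying (1). Let $V_n$ be the span of all the vectors chosen so far. Take a norm-one norming functional for each point of a finite $\frac12$-net in the unit sphere of $V_n$, and let $Y_{n+1}$ be the intersection of $Y_n$ with the kernels of these functionals. Then $\|v\|\le2\|v+y\|$ for $v\in V_n$ and $y\in Y_{n+1}$.

Consequently, if a series $z=\sum_n\big(\sum_k b^n_kx^n_k\big)$ converges, each of its partial sums has norm at most $2\|z\|$, and so each of its terms has norm at most $4\|z\|$. By (1),
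$$
\|z\|\ \ge\ \tfrac18\,|b^n_k|\qquad\text{for all }n\text{ and }k.\tag{3}
$$

We now define the function. Put $c_n=8\psi(2^{2-n})$. Since $\psi$ is increasing,
$$
\sum_{p_{j-1}\le m<p_j}\psi(2^{-m})\sqrt{2^m}\le3\,\psi(2^{-p_{j-1}})\sqrt{2^{p_j}},
$$
so $(\dagger)$ gives $\sum_nc_n\sqrt{N_n}<\infty$. For $n\ge1$ and $1\le k\le2^n$, choose an interval $B^n_k$ of length $4^{-n}$ inside the dyadic interval $I^n_k=\big((k-1)2^{-n},k2^{-n}\big)$. Let
$$
f=\sum_{n=1}^\infty f_n,\qquad\text{where}\quad f_n=4^nc_n\sum_{k=1}^{N_n}1_{B^n_k}\,x^n_k .
$$
The step function $f_n$ vanishes outside a set of measure $2^{-n}$. By the Borel–Cantelli Lemma, the sum has only finitely many nonzero terms at almost every point. Set $f=0$ at the remaining points. Then $f$ is strongly measurable.

For a measurable set $E$, put $a^n_k(E)=4^n\mu(E\cap B^n_k)\in[0,1]$. By (1) and (2),
$$
\Big\|\int_Ef_n\,d\mu\Big\|\le c_n\sqrt{N_n}
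\qquad\text{and}\qquad
\int_0^1|x^*f_n|\,d\mu=c_n\sum_k|x^*(x^n_k)|\le c_n\sqrt{N_n}\,\|x^*\| .
$$
Both bounds are summable. Thus $\sum_n\int_Ef_n\,d\mu$ converges in $\mathfrak X$, and each $x^*f$ is integrable and may be integrated term by term. In other words, $f\in\mathcal P_1(\mathfrak X)$ and
$$
\mathcal P\text{-}\!\int_Ef\,d\mu=\sum_{n=1}^\infty c_n\sum_{k=1}^{N_n}a^n_k(E)\,x^n_k .\tag{$*$}
$$

Finally, let $I\subset[0,1]$ be an interval. Since $(\dagger)$ forces $\psi(0)=0$, we may assume that $2^{1-n}\le\mu(I)<2^{2-n}$ for some $n\ge1$. Then $I$ contains some $I^n_k$, so $a^n_k(I)=1$. By $(*)$ and (3),
$$
\Big\|\,\mathcal P\text{-}\!\int_If\,d\mu\,\Big\|\ge\frac{c_n}8=\psi(2^{2-n})\ge\psi(\mu(I)).\qquad\blacksquare
$$

The two geometric ingredients above are classical. Estimate (1) is a form of the Dvoretzky–Rogers Lemma [DR], and its proof is a variant of the usual argument with an inscribed ellipsoid of maximal volume. Bourgain and Szarek [BS] prove a much stronger version. The choice of the spaces $Y_n$ is Mazur's [LT, Lemma 1.a.6].

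Dilworth and Girardi left open whether $(\dagger)$ can be relaxed to $\psi(s)=o(s^{1/2})$. The next theorem shows that it can, and we know of no earlier answer. The idea is to let one block of vectors serve many scales. Blocks spanning many scales also occur in [BDD, Section 4], where they come from Dvoretzky's Theorem. Here we need only rotate the vectors in (1) by the Haar matrix.

**Theorem 2.** *The conclusion of Theorem 1 holds for every increasing $\psi:[0,\infty)\to[0,\infty)$ such that $\psi(s)=o(s^{1/2})$ as $s\to0^+$.*

*Proof.* Let $N$ be a power of $2$, and call a subset of $\{1,\dots,N\}$ *dyadic* if it has the form $\{(j-1)2^r+1,\dots,j2^r\}$. The orthonormal Haar basis $h_1,\dots,h_N$ of $\ell_2^N$ consists of the constant vector with entries $N^{-1/2}$ and one vector for each dyadic set $D'$ with $|D'|\ge2$. The latter vector equals $\pm|D'|^{-1/2}$ on the two halves of $D'$ and vanishes elsewhere.

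Let $D$ be dyadic. Then $1_D$ is orthogonal to every Haar vector except the constant one and those with $D'\supsetneq D$. There is at most one such $D'$ of each size $2|D|,4|D|,\dots$, so
$$
\sum_i|\langle h_i,1_D\rangle|\le\Big(1+\sum_{r\ge1}2^{-r/2}\Big)\sqrt{|D|}\le4\sqrt{|D|}.
$$
If a vector $a$ equals $1$ on $D$, then $|D|=\sum_i\langle a,h_i\rangle\langle h_i,1_D\rangle$, and therefore
$$
\max_i|\langle a,h_i\rangle|\ge\tfrac14\sqrt{|D|}.\tag{4}
$$

The numbers $\eta_j=\sup_{m>j}2^{m/2}\psi(2^{2-m})$ are finite and tend to zero. Choose integers $0=q_0<q_1<\cdots$ with $\sum_{n\ge1}\eta_{q_{n-1}}<\infty$, and this time set
$$
N_n=2^{q_n},\qquad c_n=32\,\eta_{q_{n-1}}/\sqrt{N_n}.
$$
Construct vectors $x^n_i$ satisfying (1) and (3) as before. That construction works for any sequence of block sizes. Let $\{h^n_i\}$ be the Haar basis of $\ell_2^{N_n}$, and define
$$
y^n_k=\sum_{i=1}^{N_n}h^n_i(k)\,x^n_i,\qquad
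f=\sum_{n=1}^\infty4^{q_n}c_n\sum_{k=1}^{N_n}1_{B^{q_n}_k}\,y^n_k .
$$
Since $\sum_ka_ky^n_k=\sum_i\langle a,h^n_i\rangle x^n_i$, the vectors $y^n_k$ satisfy the upper estimate in (1), and hence (2). Also $\sum_nc_n\sqrt{N_n}<\infty$, and the $n$th term of $f$ vanishes outside a set of measure $2^{-q_n}\le2^{-n}$. These are the only facts used in proving $(*)$. So $f\in\mathcal P_1(\mathfrak X)$ and, writing $a^q(E)=(a^q_k(E))_k$,
$$
\mathcal P\text{-}\!\int_Ef\,d\mu=\sum_{n=1}^\infty c_n\sum_{i=1}^{N_n}\langle a^{q_n}(E),h^n_i\rangle\,x^n_i .
$$

Again $\psi(0)=0$, so consider an interval $I$ with $2^{1-m}\le\mu(I)<2^{2-m}$, where $m\ge1$. It contains some $I^m_j$. Choose $n$ with $q_{n-1}<m\le q_n$. The vector $a^{q_n}(I)$ equals $1$ on the dyadic set $\{k:I^{q_n}_k\subset I^m_j\}$, which has $2^{-m}N_n$ elements. By (3) and (4),
$$
\Big\|\,\mathcal P\text{-}\!\int_If\,d\mu\,\Big\|\ge\frac{c_n}{32}\sqrt{2^{-m}N_n}=2^{-m/2}\eta_{q_{n-1}}\ge\psi(2^{2-m})\ge\psi(\mu(I)).\qquad\blacksquare
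$$

In the other direction, a theorem due to Kalton [DG, Theorem 2, with $q=2$] says that each $f\in\mathcal P_1(\ell_2)$ satisfies $\|\mathcal P\text{-}\!\int_t^{t+h}f\,d\mu\|=o(h^{1/2})$ as $h\to0^+$, for almost every $t$. Applying this at a single such $t$ and combining it with Theorem 2 gives the following characterization.

**Corollary 3.** *For an increasing function $\psi:[0,\infty)\to[0,\infty)$, these conditions are equivalent.*

1. *Every infinite-dimensional Banach space $\mathfrak X$ admits an $f\in\mathcal P_1(\mathfrak X)$ satisfying $(\ddagger)$.*
2. *Some $f\in\mathcal P_1(\ell_2)$ satisfies $(\ddagger)$.*
3. *$\psi(s)=o(s^{1/2})$ as $s\to0^+$.*

We end by noting why an argument of Dvoretzky–Rogers type is to be expected in any proof of Theorem 1. Take $f$ as in that theorem with $\psi(s)=s^{3/4}$, and disjoint intervals $I_j$ with lengths proportional to $j^{-4/3}$. The indefinite Pettis integral is countably additive [P], so $\sum_j\mathcal P\text{-}\!\int_{I_j}f\,d\mu$ converges unconditionally. By $(\ddagger)$, the norm of the $j$th term is at least a constant multiple of $1/j$. Theorem 1 thus contains the theorem of [DR] that every infinite-dimensional Banach space has an unconditionally convergent series that is not absolutely convergent.
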